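\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\wN}{\widetilde{N}}
\newcommand{\Ad}{\mathrm{Ad}\,}

\begin{document}
\title[A first-letter argument]{A first-letter argument for amalgamated free products of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Short proofs are given of Ueda's theorems on factoriality, type classification,
non-amenability and central sequences for non-tracial amalgamated free products.
They rest on one projection and an elementary norm inequality.
\end{abstract}

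\section{Introduction}

In \cite{U12} Ueda determined the centers of an amalgamated free product
$(M,E)=(M_1,E_1)\star_N(M_2,E_2)$ and of its continuous core when $M_1$ is large
and $M_2$ is non-trivial relative to $N$. His main result comes in two forms. In
the first, $N$ is arbitrary and a centralizer of $M_1$ contains a mixing net of
unitaries \cite[Theorem 4.3]{U12}. In the second, $N$ is of type I, no net is
given, and the conclusion includes non-amenability and the location of central
sequences \cite[Corollary 4.4, Theorems 4.8 and 4.13]{U12}. We give a simpler
proof of both forms at full strength.

The original proofs use dual operator-valued weights, a non-tracial version of
Popa's intertwining criterion, the construction of orthogonal unitaries in
suitable centralizers, and an analysis of words according to their first and last
letters. That analysis is still in use, see \cite[Proposition 2.1]{GGKLN}.
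Houdayer and Vaes \cite{HV} independently treated type I amalgams, with
assumptions on both components. Houdayer and Isono \cite[Theorems A and C]{HI}
later generalized Ueda's results. They obtain factoriality and non-amenability
from the absorption theorem of Boutonnet and Houdayer \cite{BH}, which relies on
intertwining theory for type III algebras, and they locate central sequences by
deformation/rigidity theory. None of these tools is needed here.

Let $P$ be the projection of $L^2(M)$ onto the words whose first letter comes
from $M_2$. If $(x_n)$ is a central sequence of contractions, then
$\lim x_n^*Px_n$ compresses to an element $d\in N'\cap M_1$, and one line of
computation gives
\[
\|a^*da\|\le\|E(aa^*)\|,\qquad a\in M_1 .
\]
This is an inequality of Pimsner--Popa type \cite{PP}. If $d\neq0$, it produces a
corner of $M_1$ equal to a corner of the type I amalgam, which the hypothesis
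forbids. So $d=0$, and commuting $x_n$ with a single letter from $M_2$ then
forces $x_n$ into $N$ asymptotically. The idea of applying bimodule maps to $P$
is taken from \cite{BH}, which was inspired by \cite{BC}. What we add is that
central sequences can be treated in this way, and that the displayed inequality
can replace intertwining theory.

Section 2 fixes the background. Section 3 contains the four steps of the
argument, and section 4 derives the theorems. The first form of the main result
(Theorem \ref{T-A}) uses \S\S3.1--3.2, and the second (Theorem \ref{T-B}) uses
\S3.1 and \S\S3.3--3.4. No result of \cite{U12}, \cite{HV}, \cite{BH} or
\cite{HI} is assumed.

We write $\cZ(L)$, $L^u$ and $L^p$ for the center, the unitaries and the
projections of a von Neumann algebra $L$, and $L_\varphi$ for the centralizer of
$\varphi$. The closed linear span of a set $X$ of vectors is $[X]$. Standard
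modular theory \cite{Ta} is used freely.

\section{Amalgamated Free Products and Their Standard Forms}

Throughout, $M_1\supseteq N\subseteq M_2$ are $\sigma$-finite von Neumann
algebras with faithful normal conditional expectations $E_k:M_k\to N$. A
\emph{word} is a non-empty product of letters taken alternately from
$M_1^\circ:=\mathrm{Ker}\,E_1$ and $M_2^\circ:=\mathrm{Ker}\,E_2$. The amalgamated
free product is $M=M_1\vee M_2$, with a faithful normal conditional expectation
$E:M\to N$ that extends both $E_k$ and vanishes on words. For any faithful normal
semifinite weight $\chi$ on $N$ one has, by \cite[Theorems 2.6 and 5.1]{U99},
\begin{equation}\label{E-mod}
\sigma_t^{\chi\circ E}|_{M_k}=\sigma_t^{\chi\circ E_k},\qquad
(\wM,\widetilde E)=(\wM_1,\widetilde E_1)\star_{\wN}(\wM_2,\widetilde E_2).
\end{equation}
Here $\wM=M\rtimes_{\sigma^{\chi\circ E}}\mathbb R$ is the continuous core, and
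similarly for $\wM_k$ and $\wN$. The cores are $\sigma$-finite and do not depend
on $\chi$. The implementing unitaries $\lambda(t)$ lie in $\wN$. Since
$\widetilde E$ extends $E$, we have $M\cap\wN=N$. Whatever we prove for a general
amalgamated free product applies to $\wM$ too.

Fix a faithful normal state $\psi=\psi\circ E$ on $M$ and put
$\sigma_t:=\sigma^\psi_t$. Let $\cH=L^2(M,\psi)$, with cyclic vector $\xi_0$ and
right action $\xi a:=Ja^*J\xi$. By \eqref{E-mod} and Takesaki's theorem there is
a $\psi$-preserving conditional expectation $E_{M_k}:M\to M_k$, and
$L^2(M_k):=[M_k\xi_0]=[\xi_0M_k]$ is a standard form of $M_k$ under the
restriction of $J$. The canonical vector $\xi_\varphi\in L^2(M_1)$ of a faithful
normal state $\varphi$ on $M_1$ commutes with $(M_1)_\varphi$. It implements
$\varphi\circ E_{M_1}$ and hence is separating for $M$. Consequently, for $x\in M$,
\begin{equation}\label{E-sep}
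x\xi_\varphi\in L^2(M_1)\ \Longrightarrow\ x=E_{M_1}(x)\in M_1 .
\end{equation}

Let $\cH_k$ be the closed span of the vectors $w\xi_0$, where $w$ is a word
beginning in $M_k^\circ$. Freeness gives $\cH=[N\xi_0]\oplus\cH_1\oplus\cH_2$ and
$[M_1\cH_2]=L^2(M_1)^\perp$. Let $P$ be the projection onto $\cH_2$. It commutes
with $N$, and $M_1^\circ\cH_2\subseteq\cH_1$, so
\begin{equation}\label{E-P}
PaP=E(a)P,\qquad \|Pa\|^2=\|Paa^*P\|\le\|E(aa^*)\|\qquad(a\in M_1).
\end{equation}
If a word $w$ begins in $M_2^\circ$, then $wM_1$ lies in the span of such words.
Thus $w\xi_0M_1\subseteq[wM_1\xi_0]\subseteq\cH_2$, and \emph{$P$ commutes with
the right action of $M_1$}. By symmetry $\cH_1$ is a right $M_2$-module. Hence the
projection $Q\le P$ onto $[M_2^\circ\cH_1]$ \emph{commutes with the right action
of $M_2$}. Note that $Q$ vanishes on $L^2(M_2)$.

Let $\omega$ be a free ultrafilter on $\mathbb N$; limits in $n$ are taken along
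$\omega$ unless stated otherwise. The ultrapower $M^\omega$ \cite[\S5.1]{Oc} is
the quotient $\mathcal M/\mathcal I$, where $\mathcal I$ consists of the bounded
sequences tending $*$-strongly to $0$ and $\mathcal M$ of the bounded sequences
that multiply $\mathcal I$ into itself on both sides. It contains $M$ and
$N^\omega$ as von Neumann subalgebras, $E$ lifts to $E^\omega:M^\omega\to N^\omega$,
and $\psi$ lifts to a faithful normal state. The sequences with
$\|x_n\xi-\xi x_n\|\to0$ for all $\xi\in\cH$ give the asymptotic centralizer
$M_\omega\subseteq M'\cap M^\omega$. Since $\sigma_t$ preserves $\psi$, any real
sequence $(t_n)$ defines an automorphism
\[
\alpha:[(x_n)]\mapsto[(\sigma_{t_n}(x_n))]
\]
of $M^\omega$. We fix one such $\alpha$. Except in Corollary \ref{C-atomic}, only
the case $\alpha=\mathrm{id}$ is needed.

Finally, for a unital inclusion $B\subseteq C$ of von Neumann algebras,
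\begin{equation}\label{E-split}
B\text{ of type I and }\cZ(B)\subseteq\cZ(C)\ \Longrightarrow\ C=B\vee(B'\cap C).
\end{equation}
Indeed, after cutting by central projections, $B=F\bar\otimes\cZ(B)$ for a type I
factor $F$, and then $C=F\bar\otimes(F'\cap C)$ with $F'\cap C=B'\cap C$.

\section{Technical Results}

\subsection{The role of the second component}
Following \cite[Definition 4.1]{U12}, we call $M_2\supseteq N$ \emph{entirely
non-trivial} if no non-zero projection $z\in\cZ(N)\cap\cZ(M_2)$ satisfies
$M_2z=Nz$. The next lemma is a variant of \cite[Lemma 4.2]{U12}.

\begin{lemma}\label{L-supp}
Let $M_2\supseteq N$ be entirely non-trivial. If $x$ belongs to a von Neumann
algebra containing $M_2$ unitally and $M_2^\circ x=0$, then $x=0$. Moreover,
$\wM_2\supseteq\wN$ is entirely non-trivial.
\end{lemma}

\begin{proof}
Let $q\in M_2$ be the projection onto the common kernel of $M_2^\circ$. It
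commutes with $N$, and $aq=E(a)q$ for $a\in M_2$. Taking $a=q$ gives $q=E(q)q$,
so $q\le E(q)$. As $E$ is faithful, $q=E(q)\in\cZ(N)$. Taking adjoints in
$aq=E(a)q$ now shows that $q$ is central in $M_2$, and $M_2q=Nq$. So $q=0$, which
is the first assertion. If $z\in\wN$ and $\wM_2z=\wN z$, then
$yz=\widetilde E(yz)=E(y)z=0$ for all $y\in M_2^\circ$, so $z=0$.
\end{proof}

The following lemma reduces the location of central elements and central
sequences to a question about first letters.

\begin{lemma}\label{L-first}
Let $M_2\supseteq N$ be entirely non-trivial. If $x=[(x_n)]\in M^\omega$
satisfies $Px_n\xi_0\to0$ and $xy=\alpha(y)x$ for all $y\in M_2^\circ$, then
$x\in N^\omega$.
\end{lemma}

\begin{proof}
As $Q\le P$ commutes with the right action of $M_2$, we have $Qx_n\eta\to0$ for
$\eta\in\xi_0M_2$, and hence for all $\eta\in L^2(M_2)$. Let $y\in M_2^\circ$, and
put $y_n:=\sigma_{t_n}(y)\in M_2^\circ$ and $x_n^\circ:=x_n-E(x_n)$. The distance
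from $x_n^\circ\xi_0$ to $\cH_1$ is $\|Px_n\xi_0\|\to0$. Also
$y_n\cH_1\subseteq Q\cH$ and $Qy_nE(x_n)\xi_0=0$. Therefore
\[
\lim\|y_nx_n^\circ\xi_0\|=\lim\|Qy_nx_n^\circ\xi_0\|
=\lim\|Qy_nx_n\xi_0\|=\lim\|Qx_ny\xi_0\|=0 .
\]
This says that $y\,\alpha^{-1}(x-E^\omega(x))=0$ for all $y\in M_2^\circ$, so
$x=E^\omega(x)$ by Lemma \ref{L-supp}.
\end{proof}

\subsection{A mixing net in the first component}

\begin{proposition}\label{P-mix}
Let $\varphi$ be a faithful normal state on $M_1$, and let
$\mathfrak S\subseteq M_1$ be a set such that $\mathfrak SN$ spans a
$\sigma$-weakly dense subspace of $M_1$. Let $(v_i)$ be a net of unitaries in
$(M_1)_\varphi$ with $E(a^*v_ib)\to0$ $\sigma$-strongly for all
$a,b\in\mathfrak S$. If $x\in M$ satisfies $v_ix=xw_i$ for some unitaries
$w_i\in M_1$, then $x\in M_1$.
\end{proposition}

This contains \cite[Proposition 3.3]{U12}: take $x=u^*$ for a unitary $u$ with
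$uv_iu^*\in M_1$. The mixing mechanism is that of Ioana, Peterson and Popa
\cite[Theorem 1.1]{IPP}. We need no approximation by analytic elements, because
the $w_i$ will act only on the right, where they commute with $P$.

\begin{proof}
We have $[\mathfrak S\cH_2]=[M_1\cH_2]=L^2(M_1)^\perp$. Fix $a\in\mathfrak S$.
The contraction-bounded net $\|a\|^{-1}Pa^*v_i$ (we may assume $a\neq0$) vanishes
on $L^2(M_1)$, and $Pa^*v_ib\zeta=E(a^*v_ib)\zeta\to0$ for $b\in\mathfrak S$ and
$\zeta\in\cH_2$ by \eqref{E-P}. So $Pa^*v_i\to0$ strongly. The vector
$\eta:=\xi_\varphi x$ satisfies $v_i\eta=\xi_\varphi v_ix=\eta w_i$, whence
\[
\|Pa^*\eta\|=\|(Pa^*\eta)w_i\|=\|Pa^*v_i\eta\|\longrightarrow0 .
\]
Thus $\eta\perp\mathfrak S\cH_2$, that is, $\eta\in L^2(M_1)$. Now apply
\eqref{E-sep} to $x^*\xi_\varphi=J\eta$.
\end{proof}

\subsection{An inequality for central sequences}

\begin{definition}
Let $L\supseteq N$ have a faithful normal conditional expectation $E$. A positive
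$d\in N'\cap L$ is a \emph{Pimsner--Popa element} if $\|a^*da\|\le\|E(aa^*)\|$
for all $a\in L$. The inclusion has \emph{locally infinite index} if $0$ is its
only Pimsner--Popa element.
\end{definition}

For a scalar $d>0$ the inequality is one form of the finite index condition of
\cite{PP}. The next proposition puts no restriction on $N$. The proof of its last
part follows the pattern of \cite{BH}.

\begin{proposition}\label{P-index}
Assume that $M_1\supseteq N$ has locally infinite index.
\begin{itemize}
\item[(1)] If $x=[(x_n)]\in M^\omega$ and $xa=\alpha(a)x$ for all $a\in M_1$,
then $Px_n\eta\to0$ for all $\eta\in L^2(M_1)$.
\end{itemize}
Assume also that $M_2\supseteq N$ is entirely non-trivial.
\begin{itemize}
\item[(2)] If $x\in M^\omega$ and $xa=\alpha(a)x$ for all $a\in M$, then
$x\in N^\omega$. In particular, $M'\cap M^\omega\subseteq N^\omega$.
\item[(3)] $M$ has no non-zero amenable direct summand.
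\end{itemize}
\end{proposition}

\begin{proof}
(1) We may assume $\|x_n\|\le1$. The weak limit of $x_n^*Px_n$ commutes with the
right action of $M_1$. Its compression to $L^2(M_1)$ is therefore a positive
element $d\in M_1$. For $a\in M_1$ and $\eta\in L^2(M_1)$, \eqref{E-P} gives
\[
\langle a^*da\,\eta,\eta\rangle=\lim\|Px_na\eta\|^2
=\lim\|P\sigma_{t_n}(a)x_n\eta\|^2\le\|E(aa^*)\|\,\|\eta\|^2 ,
\]
since $\sigma_t$ preserves $M_1$ and commutes with $E$. For $a\in N^u$ the two
equalities show $a^*da=d$, because $P$ commutes with $N$. So $d$ is a
Pimsner--Popa element, and $d=0$.

(2) Combine (1) with Lemma \ref{L-first}.

(3) If $z\in\cZ(M)^p$ and $Mz$ is amenable, that is, injective, then there is a
positive $M$-bimodule map $\Phi:B(\cH)\to Mz$ with $\Phi(1)=z$. By \eqref{E-P},
$E_{M_1}(\Phi(P))$ is a Pimsner--Popa element. Hence $\Phi(P)=0$, as $E_{M_1}$ is
faithful. Each $y\in M_2^\circ$ maps $\cH_2^\perp$ into $\cH_2$, so
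$y(1-P)y^*\le\|y\|^2P$. Applying $\Phi$ gives $yzy^*=0$. Thus $M_2^\circ z=0$,
and $z=0$ by Lemma \ref{L-supp}.
\end{proof}

\subsection{Amalgams of type I}
As in \cite{HV}, a \emph{trivial corner} of $L\supseteq N$ is a non-zero
projection $q\in N'\cap L$ with $qLq=Nq$.

\begin{lemma}\label{L-corner}
Let $N$ be of type I and let $d$ be a non-zero Pimsner--Popa element of
$L\supseteq N$. Then there are a trivial corner $q$ and $\delta>0$ with
$\delta q\le d$.
\end{lemma}

\begin{proof}
Put $R:=N'\cap L$ and $Z:=\cZ(N)$, so that $E(R)=Z\subseteq\cZ(R)$. Choose
$\delta>0$ and a non-zero $f\in R^p$ with $\delta f\le d$. Then
\begin{equation}\label{E-low}
\|E(p)\|\ge\|pdp\|\ge\delta\qquad\text{for every non-zero projection }p\le f\text{ in }L.
\end{equation}

We first shrink $f$ so that the relative commutant becomes trivial. Let
$m\ge\delta$ be the infimum of $\|E(p)\|$ over the non-zero $p\in R^p$ below $f$,
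and choose such a projection $g$ with $\|E(g)\|<2m$. Given a projection $r\le g$
in $R$, let $z\in Z$ be the spectral projection of $E(g-r)-E(r)$ for
$[0,\infty)$. The projection $p:=rz+(g-r)z^\perp\in R$ has $E(p)\le E(g)/2$, so
$p=0$. This means $r=gz^\perp$. Hence $gRg=Zg$.

Next we shrink $g$ so that $Z$ becomes central. Write $c(\cdot)$ for central
supports in $gLg$; they lie in $gRg=Zg$. Suppose that $z_1,\dots,z_k\in Z^p$ are
mutually orthogonal and $c:=\prod_jc(z_jg)\ne0$. By comparison of projections
there are non-zero partial isometries $w_j=z_jw_j\in gLg$ with a common initial
projection. Then $p:=k^{-1}\sum_{i,j}w_iw_j^*$ is a non-zero projection below
$g$. Since $E(w_iw_j^*)=z_iE(w_iw_j^*)z_j=0$ for $i\ne j$, we get
$E(p)\le k^{-1}\sum_jz_j$. So $k\le1/\delta$ by \eqref{E-low}.

Take such a family with $k$ largest (there is one with $k=1$), and put
$q:=z_1c\in Zg$. This projection is non-zero. For $z\in Z^p$ we have
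$c(zq)c(z^\perp q)=0$, since otherwise $zz_1,z^\perp z_1,z_2,\dots,z_k$ would be
a longer family. Thus $Zq=\cZ(Nq)$ is central in $qLq$. Moreover
$(Nq)'\cap qLq=qRq=Zq$. Hence $qLq=Nq$ by \eqref{E-split}.
\end{proof}

The passage to the core below replaces the use of \cite[Proposition 5.5]{HV} in
\cite{U12}.

\begin{proposition}\label{P-core}
If $N$ is of type I and $M_1\supseteq N$ has no trivial corner, then both
$M_1\supseteq N$ and $\wM_1\supseteq\wN$ have locally infinite index.
\end{proposition}

\begin{proof}
For $M_1\supseteq N$ this is Lemma \ref{L-corner}. Let $d\neq0$ be a
Pimsner--Popa element of $\wM_1\supseteq\wN$. As
$\wN\cong N\bar\otimes L(\mathbb R)$ is of type I, the same lemma gives a trivial
corner $q$ with $\delta q\le d$. In particular $q\wM_1q$ is of type I. Let
$z\in\cZ(M_1)$ be the unit of the semifinite part of $M_1$. The core of a type
III algebra is of type II$_\infty$ \cite[Theorem XII.1.1]{Ta}, so $q\le z$ and
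$dz\ne0$. Since $\wM_1z=M_1z\bar\otimes L(\mathbb R)$, there is a faithful normal
conditional expectation $F:\wM_1z\to M_1z$. Then $F(dz)\ne0$ commutes with $N$,
and $\|a^*F(dz)a\|\le\|a^*da\|\le\|E(aa^*)\|$ for $a\in M_1$. This contradicts
the first case.
\end{proof}

\section{Consequences}

In this section \emph{$M_2\supseteq N$ is always entirely non-trivial}. We begin
with \cite[Theorem 4.3]{U12}. The set $\mathfrak M_1$ below is required there to
be an $E_1$-invariant $*$-subalgebra, which turns out to be unnecessary.

\begin{theorem}\label{T-A}
Let $\varphi$ be a faithful normal state on $M_1$ and $\mathfrak M_1$ a
$\sigma$-weakly dense subspace of $M_1$. Suppose that a net $(v_i)$ of unitaries
in $(M_1)_\varphi$ satisfies $E_1(a^*v_ib)\to0$ $\sigma$-strongly for all
$a,b\in\mathfrak M_1$. Then the following hold.
\begin{itemize}
\item[(0)] $((M_1)_\varphi)'\cap M\subseteq M_1$.
\item[(1)] $\cZ(M)=\cZ(M_1)\cap\cZ(M_2)\cap\cZ(N)$.
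\item[(2)] For any faithful normal semifinite weight $\chi$ on $N$, every
$u\in M^u$ implementing some $\sigma_t^{\chi\circ E}$ lies in $N$. Hence $T(M)$
consists of those $t$ for which one unitary of $N$ implements both
$\sigma_t^{\chi\circ E_1}$ and $\sigma_t^{\chi\circ E_2}$.
\item[(3)] $M$ is semifinite exactly when $N$ has a faithful normal semifinite
trace $\mathrm{Tr}$ for which $\mathrm{Tr}\circ E_1$ and $\mathrm{Tr}\circ E_2$
are traces.
\item[(4)] $\cZ(\wM)=\cZ(\wM_1)\cap\cZ(\wM_2)\cap\cZ(\wN)$.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{P-mix} with $w_i=v_i$ gives (0). The proposition also applies to
$\wM$. Indeed, $\mathfrak M_1\wN$ spans a dense subspace of $\wM_1$. In the
realization
$\wM_1=M_1\rtimes_{\sigma^\varphi}\mathbb R\subseteq M_1\bar\otimes B(L^2(\mathbb R))$
the unitary $v_i$ becomes $v_i\otimes1$, so it centralizes the restriction of
$\varphi\otimes\rho$ for any faithful normal state $\rho$ on $B(L^2(\mathbb R))$.
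Thus $\cZ(\wM)\subseteq\wM_1$. Lemma \ref{L-first}, applied to constant sequences
in $\wM$, now gives
\begin{equation}\label{E-center}
\cZ(\wM)\subseteq\wN .
\end{equation}
We derive (1)--(4) from \eqref{E-center} alone.

Assertion (4) is immediate. So is (1), as $\cZ(M)\subseteq M\cap\cZ(\wM)\subseteq N$.

For (2), build the cores from $\chi$ and suppose $\sigma_t^{\chi\circ E}=\Ad u$.
Then $\Ad u$ preserves $\chi\circ E$, so $u$ is fixed by the modular group. Hence
$u^*\lambda(t)$ commutes with $M$ and with every $\lambda(s)$. By
\eqref{E-center}, $u\in M\cap\wN=N$. The formula for $T(M)$ follows from
\eqref{E-mod}.

For (3), if $M$ is semifinite then $\sigma_t^{\chi\circ E}=\Ad h^{it}$ for a
one-parameter unitary group $h^{it}$, which lies in $N_\chi$ by (2). The weight
$\mathrm{Tr}:=\chi(h^{-1}\,\cdot\,)$ on $N$ has
$[D\mathrm{Tr}\circ E:D\chi\circ E]_t=h^{-it}$. So $\mathrm{Tr}\circ E$ has
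trivial modular group and is a trace. The converse follows from \eqref{E-mod}.
\end{proof}

We turn to type I amalgams.

\begin{theorem}\label{T-B}
Assume that $N$ is of type I and that $M_1\supseteq N$ has no trivial corner.
Then {\rm(1)--(4)} of Theorem \ref{T-A} hold,
\[
(\wM)_\omega=\wM'\cap\wM^\omega=\wM'\cap\cZ(\wN)^\omega,\qquad
M_\omega=M'\cap M^\omega=M'\cap\cZ(N)^\omega,
\]
and neither $M$ nor $\wM$ has a non-zero amenable direct summand.
\end{theorem}

This contains \cite[Theorem 4.13]{U12}. It also contains \cite[Theorem 4.8]{U12}
and assertions (1)--(4) of \cite[Corollary 4.4]{U12}. The hypothesis there is
that $M_1$ is diffuse and that the type I summand of $M_1$ is orthogonal to the
unit $z$ of the diffuse part of $N$. A trivial corner $q$ would lie in that type
I summand. Then $qM_1q=Nz^\perp q$ would be atomic, which is impossible.

\begin{proof}
By Proposition \ref{P-core} and Lemma \ref{L-supp}, Proposition \ref{P-index}
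applies to both $M$ and $\wM$. This gives non-amenability,
$M'\cap M^\omega\subseteq N^\omega$ and $\wM'\cap\wM^\omega\subseteq\wN^\omega$.
The last inclusion contains \eqref{E-center}, so (1)--(4) hold.

Let $x=[(x_n)]\in M'\cap N^\omega$ with $x_n\in N$, and take an abelian
projection $f\in N$ of central support $1$. Write $fx_nf=z_nf$ with
$z_n\in\cZ(N)$ and $\|z_n\|\le\|x_n\|$. Then $x-[(z_n)]$ commutes with $N$ and
annihilates $f$, so it is $0$. Thus $x\in\cZ(N)^\omega$. As $z_n\xi_0=\xi_0z_n$,
we get $z_na\xi_0-a\xi_0z_n=(z_na-az_n)\xi_0\to0$ for $a\in M$, so $x\in M_\omega$.
The same argument applies to $\wM$.
\end{proof}

This completes the proof of the main result. We add two supplements, which cover
\cite[Theorem 4.10]{U12} and the remaining assertion (0) of
\cite[Corollary 4.4]{U12}. Recall from \cite{Co} that, for $M$ with separable
predual, fullness means that the inner automorphisms are closed in
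$\mathrm{Aut}(M)$, and that $\tau(M)$ is then the weakest topology on $\mathbb R$
making $t\mapsto\sigma_t\in\mathrm{Out}(M)$ continuous.

\begin{corollary}\label{C-atomic}
If $M_1$ is diffuse and $N$ is atomic, then $M_\omega=M'\cap M^\omega=\cZ(M)$. If
moreover the predual of $M$ is separable, then $M$ is full, and a sequence $t_n$
tends to $0$ in $\tau(M)$ if and only if, for every free ultrafilter $\omega$,
there is $w\in N^u$ with $\lim_\omega\sigma_{t_n}=\Ad w$ in $\mathrm{Aut}(M)$.
\end{corollary}

\begin{proof}
There is no trivial corner, and $N^\omega=N$ because $N$ is exhausted by
finite-dimensional corners. So Theorem \ref{T-B} gives the first assertion, and
fullness follows from \cite[Theorem 3.1]{Co}. If $t_n\to0$ in $\tau(M)$, there
are $u_n\in M^u$ with $\Ad u_n\circ\sigma_{t_n}\to\mathrm{id}$ as $n\to\infty$.
Then $\|\psi\circ\Ad u_n-\psi\|\to0$, so $w:=[(u_n^*)]$ is a unitary in
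$M^\omega$, and $wa=\alpha(a)w$ for $a\in M$. By Proposition \ref{P-index}(2),
$w\in N^\omega=N$. Thus $u_n^*\to w$ $*$-strongly and $\sigma_{t_n}\to\Ad w$
along $\omega$. The converse is clear.
\end{proof}

The dependence of $w$ on $\omega$ is not displayed in \cite[Theorem 4.10]{U12},
but it is needed. If $\sigma_s$ is inner and not the identity, the sequence
$s,0,s,0,\dots$ tends to $0$ in $\tau(M)$.

For the last statement let $c$ be the unit of the type I summand of $M_1$. A
$\sigma$-finite von Neumann algebra with no type I summand has a faithful normal
state whose centralizer is of type II$_1$ \cite[Theorem 11.1]{HS}. So states
$\varphi$ as below exist. This is the only place where that theorem is used.

\begin{proposition}\label{P-state}
Under the assumptions of Theorem \ref{T-B}, let $\varphi$ be a faithful normal
state on $M_1$ such that $(M_1)_\varphi c^\perp$ is of type {\rm II}$_1$ or zero.
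Then $((M_1)_\varphi)'\cap M\subseteq M_1$.
\end{proposition}

\begin{proof}
Let $x\in((M_1)_\varphi)'\cap M$. It commutes with $\cZ(M_1)$, so $xc$ lies in
$M_1c\vee(M_1'\cap M)$ by \eqref{E-split}, applied to
$M_1c\subseteq\cZ(M_1c)'\cap cMc$. For $y\in M_1'\cap M$ and $a\in M_1$,
Proposition \ref{P-index}(1) gives $Pa^*y\xi_0=Pya^*\xi_0=0$. Hence
$y\xi_0\in L^2(M_1)$ and $y\in M_1$. So $xc\in M_1$.

The vector $\eta:=xc^\perp\xi_\varphi$ commutes with $(M_1)_\varphi$. Let
$f\in N$ be an abelian projection of central support $1$, and let $b\in M_1f$.
Take $k\times k$ matrix units $(w_{ij})$ in $(M_1)_\varphi$ with
$\sum_jw_{jj}=c^\perp$, and let $S$ be the column operator $(Pb^*w_{j1})_j$. By
\eqref{E-P}, $SS^*=[E(b^*w_{ij}b)P]_{i,j}$. The norm of a positive matrix over
the commutative algebra $fNf$ is at most that of the sum of its diagonal entries,
so $\|S\|\le\|b\|$. Therefore
\[
\|Pb^*\eta\|^2=\sum_j\|(Pb^*\eta)w_{j1}\|^2=\|Sw_{11}\eta\|^2
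\le\|b\|^2\|w_{11}\eta\|^2=\|b\|^2\|\eta\|^2/k .
\]
As $k$ is arbitrary, $\eta\perp[M_1f\cH_2]=L^2(M_1)^\perp$. So $xc^\perp\in M_1$
by \eqref{E-sep}.
\end{proof}

We close by comparing hypotheses. Theorem \ref{T-B} and Proposition \ref{P-state}
give all of \cite[Corollary 4.4]{U12} assuming only the absence of trivial
corners, as conjectured at the end of that paper. The assumption
$M_1\not\preceq_{M_1}N$ of \cite[Theorem C]{HI} also excludes trivial corners,
since a trivial corner identifies a corner of $M_1$ with a direct summand of $N$.
So Theorem \ref{T-B} reproves the formulas for asymptotic centralizers given
there; the proofs above are unchanged if sequences are replaced by nets.

\begin{thebibliography}{99}

\bibitem{BC} R.~Boutonnet and A.~Carderi, Maximal amenable von Neumann
subalgebras arising from maximal amenable subgroups, \emph{Geom. Funct. Anal.}
\textbf{25} (2015), 1688--1705.

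\bibitem{BH} R.~Boutonnet and C.~Houdayer, Amenable absorption in amalgamated
free product von Neumann algebras, arXiv:1606.00808.

\bibitem{Co} A.~Connes, Almost periodic states and factors of type III$_1$,
\emph{J. Funct. Anal.} \textbf{16} (1974), 415--445.

\bibitem{GGKLN} A.~Garcia Guinto, F.~E.~Giritlioglu, R.~Kumar R., Y.~Lee and
B.~Nelson, Irreducibility and weak spectral gap in free product von Neumann
algebras, arXiv:2608.21270.

\bibitem{HS} U.~Haagerup and E.~St{\o}rmer, Equivalence of normal states on von
Neumann algebras and the flow of weights, \emph{Adv. Math.} \textbf{83} (1990),
180--262.

\bibitem{HI} C.~Houdayer and Y.~Isono, Factoriality, Connes' type III invariants
and fullness of amalgamated free product von Neumann algebras, arXiv:1712.01747.

\bibitem{HV} C.~Houdayer and S.~Vaes, Type III factors with unique Cartan
decomposition, arXiv:1203.1254.

\bibitem{IPP} A.~Ioana, J.~Peterson and S.~Popa, Amalgamated free products of
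weakly rigid factors and calculation of their symmetry groups, \emph{Acta Math.}
\textbf{200} (2008), 85--153.

\bibitem{Oc} A.~Ocneanu, \emph{Actions of discrete amenable groups on von Neumann
algebras}, Lecture Notes in Math. 1138, Springer, 1985.

\bibitem{PP} M.~Pimsner and S.~Popa, Entropy and index for subfactors,
\emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{19} (1986), 57--106.

\bibitem{Ta} M.~Takesaki, \emph{Theory of operator algebras II}, Springer, 2003.

\bibitem{U99} Y.~Ueda, Amalgamated free product over Cartan subalgebra,
\emph{Pacific J. Math.} \textbf{191} (1999), 359--392.

\bibitem{U12} Y.~Ueda, Some analysis on amalgamated free products of von Neumann
algebras in non-tracial setting, arXiv:1203.1806.

\end{thebibliography}
\end{document}
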